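# COMPLETION TIME IN A MICROSCOPIC MODEL OF SOFTWARE BUG DYNAMICS: THE COST OF CLOSED SOURCE

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the time needed to remove every bug in the Challet–Le Du model of software development, including the bug list, the imperfect maintainer and periodic releases. This time is the total work per programmer plus an explicit logarithmic term, with an error of the order of the relaxation time of one program part. The estimate is uniform in the numbers of parts, users and programmers and in the release period, and it holds for every priority rule. We then find the cost of delaying releases. It is negligible for short periods, linear in the period over an explicit range, and saturates beyond that range. For a growing project such as Linux, we obtain the exact threshold on programmer quality and the limiting fraction of defective parts on both sides of it.

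## 1. Introduction

Software reliability depends both on finding bugs and on repairing them. Repairs take time, compete for a limited number of programmers, and may break working code. Most reliability growth models leave these effects out. Gokhale, Lyu and Trivedi [2,3] included repair delays and imperfect repair, using Markov chain models and simulation.

Challet and Le Du [1] proposed a microscopic model in which users, programmers and a maintainer interact through the code. Their simulations show a fast phase of debugging followed by a slow one. The completion time $t_c$ grows roughly linearly with the time $T$ between releases, which supports Raymond's argument for frequent releases [4]. It levels off when users are numerous, and a growing project needs a minimum programmer quality. Their supporting analysis is approximate and does not treat releases. To our knowledge these observations have not been proved, and no formula for $t_c$ is available.

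Several ingredients of the problem are understood separately. A logarithmic waiting time for the last item is familiar from coupon collecting [5]. Splitting a completion time into work per processor and a remainder goes back to Graham [6] and, for independent random tasks, to Kruskal and Weiss [7]. Recent papers study a single item under noisy repair and review [8], and collectors that lose coupons [9,10]. In the present model a part leaves the queue after each accepted repair and must be discovered again. The discovery rate depends on its bug count and on the release calendar, so those results do not apply.

We obtain $t_c$ for this interacting system in Theorem 1. The main step is to show that, once the bug list stops keeping all programmers busy, the remaining congestion costs only a bounded number of relaxation times. This holds even though a short wait can make a part miss a release. Theorem 2 compares open and closed source, and Theorem 3 treats growing projects.

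## 2. Definition of the model

A program has $L$ parts of $M$ subparts each, and its size is $S=LM$. A part with $b$ buggy subparts is *defective* if $b\ge1$. Let $D(t)$ be the number of defective parts after step $t$, and let $t_c=\min\{t:D(t)=0\}$. At time 0 every subpart is buggy, the bug list is empty, and this version has been released.

There are $N_u$ users and $N_p\ge1$ programmers, so $N=N_u+N_p$ agents look for bugs. Of these, $N'$ *insiders* run the current code and the others run the last release. In [1] the insiders are the programmers. We allow any $0\le N'\le N$, which also covers beta testers.

Each step $t\ge1$ has three stages.

1. **Reporting.** Each agent picks a part uniformly. The agent reports it with probability $\delta b/M$, where $0<\delta\le1$ and $b$ refers to the agent's version. If the part has been modified since the last release, reports from non-insiders are ignored. This is the closed-source policy preferred in [1]. Any other report puts the part on the list.

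2. **Patching.** If $R$ parts are listed, $\min(R,N_p)$ distinct ones receive a patch. A patch independently fixes each buggy subpart with probability $\phi$ and breaks each working one with probability $\beta$. The maintainer inspects both versions, independently recognizing each buggy subpart with probability $\nu$ and each working one with probability $\omega$. If the new version appears to have strictly fewer bugs, it is accepted and the part leaves the list. Otherwise the part stays listed.

3. **Release.** If $T$ divides $t$, the current code is released.

Open source means $T=1$. The choice of distinct parts, and keeping a report after a rejection, are the conventions suggested by the equation for $R(t)$ in [1]. There the parts to patch are chosen at random. Until Section 5 we allow any rule that depends only on the past.

We assume $0<\phi,\beta,\nu,\omega<1$. **The positive constants $c,C$, and those implied by $O(\cdot)$ and $\asymp$, depend only on $M,\phi,\beta,\nu,\omega$.** Here $x\asymp y$ means $cy\le x\le Cy$, and $\langle\cdot\rangle$ denotes expectation.

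Let $K(b,\cdot)$ be the law of $\mathrm{Bin}(b,1-\phi)+\mathrm{Bin}(M-b,\beta)$. The maintainer perceives $\hat b=\mathrm{Bin}(b,\nu)+\mathrm{Bin}(M-b,1-\omega)$ bugs. A patch is accepted and leaves $b'$ bugs with probability
$$A(b,b')=K(b,b')\Pr(\hat b'<\hat b).$$
Put
$$a_b=\sum_{b'=0}^M A(b,b'),\qquad \eta=\min_{b\ge1,\ b'\ge0}A(b,b')>0 .$$

From now on matrices are indexed by $1,\dots,M$. Let $E=\mathrm{diag}(1-a_b)$ and $P=A+E$. The number $Z$ of patches that a part needs has mean
$$m=\langle Z\rangle=\big[(I-P)^{-1}\mathbf 1\big]_M. \tag{1}$$
From any bug count, $\Pr(Z>k)\le(1-\eta)^k$. The total number of patches $W$ is a sum of $L$ independent copies of $Z$.

An unlisted defective part is *stale* if it has been modified since the last release, and *fresh* otherwise. Fresh and stale parts are listed in one step with respective probabilities
$$r_b=1-(1-\delta b/S)^{N},\qquad r'_b=1-(1-\delta b/S)^{N'}.$$
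The mean times that all agents, and the insiders alone, need to find a single bug are $u=1/r_1$ and $v=1/r'_1$. Thus $1\le u\le v\le\infty$. We set
$$\theta=\max\{u,\min(T,v)\}.$$

A *free part* is one that is patched at every step in which it is listed. Write $r=\mathrm{diag}(r_b)$ and $r'=\mathrm{diag}(r'_b)$. On the states (fresh, stale, listed), the first two stages and the release act on a free part by
$$Q=\begin{pmatrix}I-r&rA&rE\\0&I-r'+r'A&r'E\\0&A&E\end{pmatrix},\qquad 
\Pi=\begin{pmatrix}I&0&0\\I&0&0\\0&0&I\end{pmatrix}.$$
Its decay rate is
$$\gamma=\gamma_T=-\frac1T\log\mathrm{spr}\,(Q^{T}\Pi), \tag{2}$$
where $Q^T$ is the $T$-th power and spr is the spectral radius. Without releases the rate is $\gamma_\infty=-\log\mathrm{spr}\,Q$.

## 3. Results

**Theorem 1.** *Let $n=\min(L,N_p/\gamma)$. For all $L,N_u,N_p,N',T,\delta$ and every priority rule, $1/\gamma\asymp\theta$ and*
$$\left\langle\left|\,t_c-\frac W{N_p}-\frac{\log n}\gamma\right|\right\rangle\le\frac C\gamma .$$
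*In particular,*
$$\boxed{\ \langle t_c\rangle=\frac{mL}{N_p}+\frac1\gamma\left[\log\min\Big(L,\frac{N_p}\gamma\Big)+O(1)\right].\ } \tag{3}$$

The two terms are the durations of the fast and slow phases, and the crossover occurs at $D\asymp n$. Their sum is at least $\gamma^{-1}\log L$, because $mx\ge\max(0,\log x)$ for $x=L\gamma/N_p$. The relative error in (3) is therefore $O(1/\log L)$, however the team and the release period scale with $L$.

The effect of priorities was raised in [1]. By (3), no priority rule changes $\langle t_c\rangle$ by more than $O(1/\gamma)$.

For open source the rate simplifies. Put $\varepsilon=\delta N/S$, $B=\mathrm{diag}(1,\dots,M)$ and $J(b,b')=A(b,b')/a_b$. Let $\lambda>0$ be the smallest real eigenvalue of $B(I-J)$. If $L\ge2$ and $\varepsilon\log L\le1$, then
$$\langle t_c\rangle=\frac{mL}{N_p}+\frac{S}{\delta\lambda(N_u+N_p)}\Big[\log\min(L,N_p/\varepsilon)+O(1)\Big]. \tag{4}$$
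This explains the exponent close to 1 in the fit $c_1+c_2N_u^{-\alpha}$ of [1]. By (3), the plateau as $N_u\to\infty$ is $mL/N_p+O(1+\log N_p)$.

**Theorem 2.** *For every $T\ge1$,*
$$\frac1{\gamma_T}-\frac1{\gamma_1}\asymp\Big(1-\frac uv\Big)\min(T-1,v),\qquad |\gamma_T-\gamma_\infty|\le\frac CT. \tag{5}$$

Thus, whenever $u<v$, every $T>1$ strictly lowers the decay rate. Since $0\le\gamma_1^{-1}\log(\gamma_1/\gamma_T)\le1/\gamma_T$, Theorem 1 gives
$$\langle t_c(T)\rangle-\langle t_c(1)\rangle=\Big(\frac1{\gamma_T}-\frac1{\gamma_1}\Big)\log n+O(\theta), \tag{6}$$
with $n$ and $\theta$ taken at period $T$. Suppose that users matter, in the sense that $v\ge2u$, and that $n$ exceeds a sufficiently large constant. There are then three regimes.

| Release period | Extra time for closed source |
|---|---|
| $T\le u$ | a fraction $O(T/u+1/\log L)$ of $\langle t_c(1)\rangle$ |
| $u<T\le v$ | positive and $\asymp T\log n$ |
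| $T>v$ | positive and $\asymp v\log n$ |

The linear growth observed in [1] is the middle regime. For example, the first figure of that paper has $u\approx19$, $T=50$ and $v\approx200$. The linear law does not continue beyond $v$, because the insiders then rediscover bugs before the next release.

Finally, consider the size of a part. A patch produces a bug-free part with probability $K(b,0)=\phi^b(1-\beta)^{M-b}$, and $N_pt_c\ge W$. Hence, for every maintainer,
$$\langle t_c\rangle\ge\frac{mL}{N_p}\ge\frac L{N_p}\max(\phi,1-\beta)^{-M}.$$
This exponential bound replaces the estimate $M^{3/2}$, which [1] gave as an underestimate. If $\nu+\omega=1$, the maintainer accepts every patch with the same probability $a$, and
$$m=\frac1a\sum_{j=1}^M\binom Mj\frac{(\beta/\phi)^j-(-1)^j}{1-(1-\phi-\beta)^j}. \tag{7}$$

## 4. Mathematical analysis

### 4.1. A monotone construction

For each part, draw in advance its *script*: its successive patches and the maintainer's decisions, until it is bug free. Scripts are independent. Given the history $\mathcal F_t$, their unused portions are independent scripts started from the current bug counts.

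For each agent and step, give the chosen part a uniform *mark* in $(0,1)$, and give every other part the mark 0. The agent reports when the mark exceeds $1-\delta b/M$.

Given its script, a part moves along a line of positions. Each successive version contributes the positions stale, fresh and listed, in this order, followed by one more listed position for each rejected patch. The bug-free state comes last.

A patch or a release moves a part forward by at most one position. A report moves it to the first listed position, and marks that would list a stale part would also list the fresh one. Every stage therefore preserves the order and is non-decreasing in the marks. This has two consequences.

* A free part finishes no later if it starts further along the line or has larger marks.
* A real part is never ahead of its *free copy*, which has the same starting position, script and marks.

The marks of one agent at one step are negatively associated. Indeed, take non-decreasing functions $f,g$ of disjoint sets of these marks, shifted to vanish at the origin. At most one mark is nonzero, so $\langle fg\rangle=0\le\langle f\rangle\langle g\rangle$. A union of independent negatively associated families is negatively associated [11]. Therefore
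$$\Big\langle\prod_i f_i\Big\rangle\le\prod_i\langle f_i\rangle \tag{8}$$
whenever $f_i\ge0$ depends only on the marks of part $i$, and the $f_i$ are all non-decreasing or all non-increasing.

Put $H=2\lceil\theta\rceil$. We shall use the following *window property*. For a part defective at time $t$, there is an increasing event in its future marks, of probability at least $1-1/e$, that forces it to be listed at one of the next $H$ patching stages.

If $T\ge v$, the event is that an insider gives it a mark above $1-\delta/M$ in the next $\lceil v\rceil$ steps. If $T<v$, the event is that some agent does so in the $\lceil u\rceil$ steps after the next release. A part not yet listed is fresh by then.

### 4.2. One free part

Let $G_{t,t'}(x)$ be the probability that a free part in the defective state $x$ at time $t$ is still defective at time $t'$.

**Lemma 1.** *Uniformly in $x$ and $t\le t'$, we have $G_{t,t'}(x)\asymp e^{-\gamma(t'-t)}$. Moreover, $|\gamma-\gamma_\infty|\le C/T$ and $\gamma\asymp1/\theta$.*

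*Proof.* Take two defective states $x,y$. With probability at least $\eta$, the script from $x$ begins with an accepted patch leading to the bug count of $y$. On that event $x$ precedes $y$ on the line, and the rest of the script has the law of a script from $y$. Monotonicity gives $G_{t,t'}(x)\ge\eta G_{t,t'}(y)$.

With $G_{t,t'}=\max_xG_{t,t'}(x)$, the Markov property now gives
$$\eta\,G_{t,t'}G_{t',t''}\le G_{t,t''}\le G_{t,t'}G_{t',t''}. \tag{9}$$
Applying Fekete's subadditivity lemma to both inequalities yields
$$e^{-\gamma kT}\le G_{0,kT}\le\eta^{-1}e^{-\gamma kT}.$$

The same argument without releases shows that survival for $s$ steps has probability $\asymp e^{-\gamma_\infty s}$. Within one period the two processes coincide. Taking $s=T$ gives $|\gamma-\gamma_\infty|T\le C$. It follows that $G_{t,t'}\asymp e^{-\gamma(t'-t)}$ within a period. Any interval consists of whole periods and at most two partial ones, so (9) proves the first claim.

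The window property gives $G_{t,t+H}\le1-\eta/2$, so $\gamma\ge c/\theta$.

Conversely, a part survives each step with probability at least $\eta$, so $\gamma,\gamma_\infty\le C$. A fresh part with one bug stays unreported for $s$ steps with probability $(1-1/u)^s$. Together these facts give $\gamma\le C/u$. A stale part gives $\gamma_\infty\le C/v$ in the same way. Thus $\gamma\le C\min(1/u,\,1/v+1/T)\le C/\theta$. ∎

Define
$$h_t(x)=\liminf_{t'\to\infty}e^{\gamma(t'-t)}G_{t,t'}(x),$$
with $h_t=0$ on the bug-free state. On defective states $h_t\asymp1$. By Fatou's lemma, the state $X_t$ of a free part satisfies
$$\langle h_{t+1}(X_{t+1})\mid X_t\rangle\le e^{-\gamma}h_t(X_t). \tag{10}$$

### 4.3. The fast phase

Call a step *full* if $N_p$ patches are made. Let $Y_t$ be the number of parts listed at some patching stage among $t+1,\dots,t+H$. By (8), Chernoff's bound applies to the events in the window property. Since $1-1/e>1/2$,
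$$\Pr\big(Y_t<D(t)/2\mid\mathcal F_t\big)\le e^{-cD(t)}. \tag{11}$$

**Lemma 2.** *For $d>0$, the mean number of times $t$ with $d<D(t)\le2d$ is at most $C(\theta+d/N_p)$.*

*Proof.* At least $\min(Y_t,N_pH)$ patches are made in $(t,t+2H]$. Indeed, either the last $H$ steps are all full, or one of them patches the entire list. In the latter case each of the $Y_t$ parts has been patched.

By (11), each time counted in the lemma is therefore followed, within $2H$ steps, by at least $c\min(d,N_pH)$ patches on average. A patch is counted at most $2H$ times in this way. All counted patches occur after $D$ first falls to $2d$ or below, and the mean number of such patches is at most $2d/\eta$. The required mean is thus at most $CHd/\min(d,N_pH)$. ∎

Let $\sigma$ be the first time with $D(\sigma)\le2N_pH$. Since $D$ falls by at most $N_p$ per step, $D(\sigma)\asymp n$.

**Lemma 3.** $\langle|\sigma-W/N_p|\rangle\le C\theta$.

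*Proof.* If step $t+H$ is not full, all $Y_t$ parts have been patched in $(t,t+H]$, so $Y_t\le N_pH$. For $t<\sigma$, this has conditional probability at most $e^{-cD(t)}$ by (11).

Apply Lemma 2 with $d_j=2^jN_pH$ for $j\ge1$. The mean number of non-full steps up to $\sigma$ is at most
$$H+C\sum_{j\ge1}(\theta+d_j/N_p)e^{-cd_j}\le C\theta .$$
The mean number of patches after $\sigma$ is at most $2N_pH/\eta$. These two estimates prove the lemma. ∎

### 4.4. The slow phase

Divide time into blocks with lengths between $\theta$ and $H$, as follows.

* **Case I: $T\le u$.** Here $\theta=u$. Each block consists of $\lceil\theta/T\rceil$ whole periods.
* **Case II: $T>u$.** Here $\theta=\min(T,v)$. We cut each period into blocks, so a release can occur only at the end of a block.

The next lemma controls congestion.

**Lemma 4.** *At the beginning of a block $(t,t+\ell]$, start a free copy of a defective part. Given $\mathcal F_t$, the part and its copy are in different states at time $t+\ell$ with probability at most $CD(t)/(N_p\theta)$.*

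*Proof.* If $D(t)\le N_p$, nobody waits and the two agree. Otherwise, condition on all remaining scripts, with lengths $Z_j$. For our part $i$ put
$$w=Z_i+\Big\lfloor\sum_jZ_j/N_p\Big\rfloor .$$
Then $\langle w\mid\mathcal F_t\rangle\le CD(t)/N_p$. At each step spent on the list, either part $i$ is patched or $N_p$ other parts are. Hence neither the part nor its copy is listed at more than $w$ patching stages.

It suffices to bound the conditional probability of disagreement by $Cw/\theta$. We may assume $w\le\ell/2$.

Call $s$ a *start* if the free copy enters the list at step $s$. Count $t+1$ as a start if it is initially listed. Given the scripts, whether $s$ is a start is independent of the marks after $s$. If the two versions agree at a start $s$, both leave the list by step $s+w-1$, after the same accepted patch.

Call a step *marked* if part $i$ receives a mark above $1-\delta$. Only such a step can produce a report. A step is marked with probability $r_M\le M/u$, and it is marked by an insider with probability $r'_M\le M/v$.

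*Case I.* Every start other than $t+1$ is marked, so the mean number of starts is at most $1+\ell M/\theta\le C$. Consider three events for a start $s$:

1. $s+w>t+\ell$.
2. Some step in $(s,s+w]$ is marked.
3. A release occurs in $[s,s+w-1]$, and some step in $(s,s+w+T]$ is marked.

Suppose none occurs. If there is no release in $[s,s+w-1]$, the two versions agree again at time $s+w-1$. Otherwise they agree after the first release at or after that time, and this release belongs to the block. In both situations agreement is restored before the next start. By induction over the starts, final disagreement requires one of the three events.

Summed over starts, events 1 and 2 have probability at most $Cw/\theta$. So does event 3 when $w\ge T$. When $w<T$, only $\ell w/T$ steps $s$ have a release in $[s,s+w-1]$, and $t+1$ is not one of them. Event 3 then has total probability at most
$$\frac{\ell w}T\cdot\frac M\theta\cdot\frac{2TM}\theta\le\frac{Cw}\theta .$$

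*Case II.* After leaving the list, a part can be reported only by insiders for the rest of the block. Every start but the first is therefore marked by an insider. Since $\theta\le v$, the mean number of starts is again at most $C$.

By the same induction, disagreement requires a start $s$ such that either an insider marks a step in $(s,s+w]$, or $s+w>t+\ell$. The first possibility has probability at most $Cw/\theta$.

A start in the last $w$ steps is either marked by an insider or is the first report of an initially fresh part. The latter occurs at step $t+j$ with probability $r_b(1-r_b)^{j-1}\le1/j$, and here $j\ge\ell/2$. The second possibility therefore also has probability at most $Cw/\theta$. ∎

*Proof of Theorem 1.* Put $\xi=t_c-\sigma-\gamma^{-1}\log n$. By Lemmas 1 and 3, it remains to show that $\langle|\xi|\rangle\le C\theta$.

For the lower bound, start free copies of all defective parts at time $\sigma$. Given the scripts, the event that a copy has finished by a given time is increasing in its marks. Apply (8), average over the independent scripts, and use Lemma 1:
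$$\Pr(t_c-\sigma\le s\mid\mathcal F_\sigma)\le(1-ce^{-\gamma s})^{D(\sigma)}\le\exp(-cne^{-\gamma s}),\qquad s\ge0.$$
Consequently,
$$\langle\max(-\xi,0)\rangle\le\int_0^\infty\exp(-ce^{\gamma y})\,dy\le C\theta. \tag{12}$$

For the upper bound, let $t_0<t_1<\cdots$ be the block boundaries from $\sigma$ onwards. Put $\ell_k=t_{k+1}-t_k$ and $D_k=D(t_k)$. Let $\Phi_k$ be the sum of $h_{t_k}$ over all parts, so that $\Phi_k\asymp D_k$. By (10) and Lemma 4,
$$\langle\Phi_{k+1}\mid\mathcal F_{t_k}\rangle\le e^{-\gamma\ell_k}\Phi_k+\frac{CD_k^2}{N_p\theta}.$$
Set $V_k=\log(1+\Phi_k)$. Since $\gamma\ell_k\le C$, Jensen's inequality gives, on $D_k\ge1$,
$$\langle V_{k+1}\mid\mathcal F_{t_k}\rangle\le V_k-\gamma\ell_k+C\Big(\frac1{D_k}+\frac{D_k}{N_p\theta}\Big). \tag{13}$$

The function $D$ is non-increasing and blocks have length at least $\theta$. By Lemma 2, each range $d<D_k\le2d$ with $d\le2N_pH$ therefore contains $O(1)$ block boundaries on average. Summing over dyadic $d$ gives two geometric series, and
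$$\Big\langle\sum_{k:D_k\ge1}\Big(\frac1{D_k}+\frac{D_k}{N_p\theta}\Big)\Big\rangle\le C .$$
Now sum (13) and use $V_k\ge0$:
$$\gamma\Big\langle\sum_{k:D_k\ge1}\ell_k\Big\rangle\le\langle V_0\rangle+C\le\log n+C .$$
As $t_0-\sigma\le H$, this gives $\langle\xi\rangle\le C\theta$. Together with (12), it proves the theorem. ∎

### 4.5. The effect of releases

*Proof of Theorem 2.* The second claim is part of Lemma 1. For the first, we evaluate the open-source eigenfunction along the closed-source dynamics.

When $T=1$, the transition matrix on fresh and listed states is primitive. The lower limit defining $h$ is then a limit, and (10) is an equality. Write $h_b$ and $h_b^*$ for its values on fresh and listed states. The equation at a fresh state is
$$e^{-\gamma_1}h_b=(1-r_b)h_b+r_be^{-\gamma_1}h^*_b. \tag{14}$$

Give a stale state the same value $h_b$, and consider a free part with period $T$, started fresh with $M$ bugs. From fresh and listed states, the mean of $h$ is still multiplied by $e^{-\gamma_1}$ in one step. From a stale state, (14) shows that the next mean is
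$$(1-r'_b)h_b+r'_be^{-\gamma_1}h_b^*=e^{-\gamma_1}h_b\big[1+(e^{\gamma_1}-1)\chi_b\big],\qquad\chi_b=1-\frac{r'_b}{r_b}.$$
Thus $F_t=\langle h(X_t)\rangle$ satisfies
$$\frac{F_{t+1}}{F_t}=e^{-\gamma_1}\left[1+(e^{\gamma_1}-1)\frac{\langle\chi_bh_b\,\mathbf 1_{\{X_t\text{ stale}\}}\rangle}{F_t}\right]. \tag{15}$$

The ratio $(1-x^{N'})/(1-x^N)$ is non-increasing on $[0,1)$. Hence $0\le\chi_b\le\chi_1=1-u/v$.

Decompose the event of being stale with $b$ bugs according to the step $s$ of the last patch and the preceding count $b_0$. The only factor that depends on $b$ is $A(b_0,b)(1-r'_b)^{t-s}$. It follows that $b=1$ carries at least a fraction $\eta$ of the probability of being stale. The fraction on the right of (15) is therefore $\asymp\chi_1p_t$, where
$$p_t=\Pr(X_t\text{ stale}\mid X_t\text{ defective}).$$

We claim that, with $j=t\bmod T$,
$$p_t\asymp\min(1,j/u). \tag{16}$$
Both sides vanish for $j=0$, so let $j\ge1$.

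*Lower bound.* A free part listed at time $t$ was patched at that step. A patch makes it stale with probability at least $\eta$. Hence $\Pr(\text{stale})\ge\eta\Pr(\text{listed})$.

A part that was fresh with $b$ bugs at the last release remains fresh with probability $(1-r_b)^j$. It is stale at time $t$ with probability at least
$$\sum_{s=1}^j(1-r_b)^{s-1}r_b\,\eta\,(1-r'_1)^{j-s}\ge\frac{\eta j}u(1-r_b)^j .$$
Hence $\Pr(\text{stale})\ge(\eta j/u)\Pr(\text{fresh})$. The two comparisons give the lower bound in (16).

*Upper bound.* The bound is trivial if $j>u$ or if $u$ is bounded by a constant. Since $\gamma_T\le C/u$, we may therefore assume that $j\le u$ and $e^{\gamma_T}(1-\eta)\le1-\eta/2$.

Being stale requires a patch at one of the last $j$ steps. A patch at such a step $s$ requires a report at some step $s-k$, followed by $k\ge0$ rejections. By Lemma 1, its probability is at most
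$$\sum_{k\ge0}Ce^{-\gamma_T(s-k-1)}\frac Mu(1-\eta)^k\le\frac Cu\,e^{-\gamma_Tt}.$$
Summing over $s$ and dividing by the survival probability proves (16).

Now take logarithms in (15) and average over $t$. Since $F_t\asymp e^{-\gamma_Tt}$ and $\gamma_1\le C$,
$$\gamma_1-\gamma_T\asymp\gamma_1\chi_1\frac1T\sum_{j=0}^{T-1}\min(1,j/u)\asymp\gamma_1\chi_1\min\Big(1,\frac{T-1}u\Big).$$
Divide by $\gamma_1\gamma_T$ and use $1/\gamma_T\asymp\theta$. In both cases $T\le u$ and $T>u$, we have $\theta\min(1,(T-1)/u)\asymp\min(T-1,v)$. This proves (5). ∎

The policy of ignoring outdated reports is essential to this ranking. Suppose instead that they are honoured, that the maintainer is perfect, and that $N_p\ge L$. Bug counts then never increase, so a released version has at least as many bugs as the current one. Every mark that triggers a report in open source also does so in closed source at the same script position. With the same marks and scripts, closed source then finishes no later than open source.

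### 4.6. Explicit formulas

To prove (4), take $T=1$. The eigenvalue equation at a listed state is
$$e^{-\gamma_1}h_b^*=(1-a_b)h_b^*+(Ah)_b.$$
Since $\gamma_1\le C\varepsilon$, it gives $h_b^*=(Jh)_b+O(\varepsilon)$. Substituting this and $r_b=\varepsilon b(1+O(\varepsilon))$ into (14) yields
$$[B(I-J)h]_b=\big(\gamma_1/\varepsilon+O(\varepsilon)\big)h_b .$$
Multiply by the positive left eigenvector of $B(I-J)$, which exists by the Perron–Frobenius theorem. This gives $\gamma_1/\varepsilon=\lambda+O(\varepsilon)$, so $1/\gamma_1=1/(\varepsilon\lambda)+O(1)$. Equation (4) now follows from (3) and $\log L\le1/\varepsilon$.

To prove (7), note that when $\nu+\omega=1$ the accepted patches follow the chain $K$. Put $\kappa=1-\phi-\beta$ and $\pi=(\phi/(\phi+\beta))^M$. If the chain is continued past 0, its subparts evolve independently, and
$$K^k(0,0)=\pi(1+\kappa^k\beta/\phi)^M,\qquad K^k(M,0)=\pi(1-\kappa^k)^M .$$
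The first-passage time from $M$ to 0 has generating function $U_M/U_0$, where $U_b(z)=\sum_kz^kK^k(b,0)$. Its mean is
$$\lim_{z\uparrow1}\frac{U_0(z)-U_M(z)}{(1-z)U_0(z)}=\sum_{k\ge0}\Big[(1+\kappa^k\beta/\phi)^M-(1-\kappa^k)^M\Big].$$
Expand the powers and sum the geometric series. Each acceptance takes $1/a$ patches on average, which gives (7).

## 5. Dynamics of Linux

The history of Linux used in [1] has quadratic growth in size, linear growth in programmers, and a number of users growing as $t^{3.6}$. We consider a class of histories containing this one.

Let $T=1$, and choose the parts to patch uniformly from the list. At the beginning of step $t$, entirely buggy parts are added to bring the total to $L(t)$. Assume that, for some $l,q>0$ and $\mu\ge1$,
$$L(t)\sim lt^\mu,\qquad N_p(t)\sim ql\mu t^{\mu-1},\qquad\frac{N_u(t)}{L(t)\log t}\to\infty .$$
Thus $q$ is the number of patches that the team can make per new part.

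**Theorem 3.** *Almost surely, $D(t)/L(t)$ converges to a constant $\rho$. If $m\le q$, then $\rho=0$. If $m>q$, then*
$$\rho=\frac{q(1-z)}z>0,\qquad\text{where } z\in(0,1)\text{ solves }\ \langle z+z^2+\dots+z^Z\rangle=q. \tag{17}$$

Equation (17) is an analogue of the growth equation for overloaded processor sharing [12,13]. The change of time in the proof is borrowed from urn theory [14]. A queueing load criterion for Linux fixes appears, in a different model, in [15].

*Proof.* The probability that some defective part goes unreported at step $t$ is at most $L(t)\exp[-\delta N_u(t)/(ML(t))]$. This is summable. Almost surely, therefore, every defective part is listed at all sufficiently late patching stages.

Let $\Lambda(t)$ be the total remaining length of the scripts of existing parts. We have $D(t)\le\Lambda(t)$. Almost surely,
$$\sum_{i\le L}Z_i\sim mL,\qquad\sum_{i\le L}Z_i^2\sim\langle Z^2\rangle L,\qquad\max_{i\le L}Z_i\le C\log L\ \text{ eventually}.$$

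Suppose that $m\le q$. Let $s\le t$ be the last non-full step, or 0 if there is none. Either $s$ lies in a fixed initial interval, or $D(s)<N_p(s)$. In both cases $\Lambda(s)=o(L(t))$. All later steps are full, so
$$\Lambda(t)=\Lambda(s)+(m-q)[L(t)-L(s)]+o(L(t)).$$
Hence $D(t)/L(t)\to0$.

Suppose now that $m>q$. Then $\Lambda(t)\ge(m-q-o(1))L(t)$. The Cauchy–Schwarz inequality gives $\Lambda^2\le D\sum_iZ_i^2$. So eventually $D(t)\ge\rho_0L(t)$ for some $\rho_0>0$, and every step is full.

Let the row vector $\mathbf n(t)$ count the parts with $1,\dots,M$ bugs, and let $|\mathbf n|$ be the sum of its entries. At late times the conditional mean change in a patching stage is $-N_p\,\mathbf n(I-P)/|\mathbf n|$. Deviations from the conditional means are martingale differences bounded by a constant times $t^{\mu-1}$. By Azuma's inequality and the Borel–Cantelli lemma, their sum is almost surely $o(t^\mu)$.

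The functions $y\mapsto\mathbf n(\lfloor ty^{1/\mu}\rfloor)/L(t)$ are uniformly Lipschitz up to errors that vanish on compact sets. Every sequence $t\to\infty$ thus has a subsequence along which they converge locally uniformly. Any limit $x(y)$ satisfies, for $y>0$,
$$\rho_0y\le|x|\le y,\qquad\frac{dx}{dy}=e_M-q\,\frac{x(I-P)}{|x|},$$
where $e_M$ is the last unit row vector. The change of time $d\tau=dy/|x|$ maps $(0,\infty)$ onto the real line and makes the equation linear:
$$\frac{dx}{d\tau}=x\Gamma,\qquad\Gamma=\mathbf 1e_M-q(I-P).$$

The function $\langle z+\dots+z^Z\rangle$ increases from 0 to $m$ on $(0,1)$, so (17) determines $z$ and $\rho$. Let $g_b=1-\langle z^Z\rangle_b>0$, the average being over scripts started from $b$ bugs. Equation (17) says that $g_M=\rho$. Conditioning on the first patch gives
$$(I-P)g=\frac{1-z}z(\mathbf 1-g).$$
Hence $\Gamma g=\rho g$. The off-diagonal entries of $\Gamma$ are positive, so $\rho$ is its simple dominant eigenvalue.

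The quantity $e^{-\rho\tau}x(\tau)g$ is constant, so the non-negative vector $e^{-\rho\tau}x(\tau)$ is bounded. Let $\tau'\to-\infty$ in
$$e^{-\rho\tau}x(\tau)=e^{-\rho\tau'}x(\tau')\,e^{(\Gamma-\rho I)(\tau-\tau')}.$$
All non-dominant components vanish, so $|x|$ is proportional to $e^{\rho\tau}$. Integrating $dy/d\tau=|x|$ from $-\infty$ gives $|x|=\rho y$. Taking $y=1$ identifies every subsequential limit of $D(t)/L(t)$ as $\rho$. ∎

For these histories, the quality requirement observed in [1] is therefore exactly $m\le q$. That paper takes $M=20$, $\phi=0.8$ and $\nu=\omega=1/2$. Equation (7) then applies with $a=\frac12\big[1-\binom{40}{20}4^{-20}\big]$. At $\beta=0.2$, for example, the team needs $m=(5/4)^{20}/a\approx198$ patches per new part. With a smaller capacity, a positive fraction of the program stays defective however many users it has.

## 6. Outlook

The completion time is governed by two properties of a single part: the mean number of patches $m$ and the decay rate $\gamma$. Users and releases enter only through $\gamma$. Theorems 1 and 2 use only the positivity of the acceptance probabilities $A(b,b')$ and of the rejection probabilities. They therefore also hold for other patching and review rules with this property.

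Two limitations remain. First, the constants depend on $M$ through $\eta$ and can be large, so (3) is an asymptotic law for programs with many parts of a fixed size. Second, when $T$ is of order $u/\log n$ or less, the two completion times agree within the error in (6), and we have not determined the sign of their difference. A further problem is to allow bugs to propagate between parts, which would remove the independence of the scripts.
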